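\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Sph}{\mathcal{S}}
\newcommand{\ord}{\operatorname{ord}}

\title{Self-conjugate $6$-cores and Linnik's ergodic method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hanusa and Nath conjectured that every positive integer other than $2,12,13,73$ has a self-conjugate $6$-core partition. Alpoge showed, ineffectively, that there are finitely many exceptions, and Hanson and Jameson proved the conjecture under the Generalized Riemann Hypothesis. We prove, without that hypothesis, that there is no exception $n\geq 10^{12}$. Equivalently, $3X^2+32Y^2+32YZ+32Z^2$ represents $24n+35$ for all such $n$. This reduces the conjecture to a computation of practical size, which we have not carried out. We also show that self-conjugate $6$-cores of $n$ outnumber self-conjugate $4$-cores for $n\geq 10^{14}$. The proof replaces subconvexity by an explicit form of Linnik's ergodic method. Its one deep input is the recent zero-free half-plane $\operatorname{Re}s>7/8$ for Dirichlet $L$-functions.
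\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

When $t$ is prime, the $t$-core partitions of $n$ label the $t$-blocks of defect zero of the symmetric group, and the self-conjugate ones label characters that split over the alternating group. The first question about either kind is whether any exist. Granville and Ono \cite{GO} showed that $t$-cores of every size exist once $t\geq4$. Baldwin, Depweg, Ford, Kunin and Sze \cite{BDFKS} showed that self-conjugate $t$-cores of every size other than $2$ exist when $t=8$ or $t\geq10$. For $t\leq5$ and $t=7,9$ the sizes that occur are also known; see the survey in \cite{HN}.

This leaves $t=6$, where Hanusa and Nath \cite{HN} conjectured that only the sizes $2,12,13,73$ are missed. Alpoge \cite{Al} recognized this as a question about a ternary quadratic form, and deduced from the theorem of Duke and Schulze-Pillot \cite{DSP} that finitely many sizes are missed. His argument gives no bound on them. The problem is of the same kind as that of Ramanujan's form $X^2+Y^2+10Z^2$, which Ono and Soundararajan \cite{OS} solved under the Generalized Riemann Hypothesis (GRH). Following their method, Hanson and Jameson \cite{HJ} proved the conjecture under GRH for Dirichlet and modular $L$-functions.

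Without GRH, the usual approach needs a lower bound for a class number and a subconvex bound for a coefficient of a cusp form. An effective bound of the first kind is now available \cite{OA}. Combining it with subconvexity gives thresholds that are computable in principle, as Wang \cite{Wa} has shown for another ternary problem. Subconvexity saves only a small power, however, and we know of no numerical threshold for $6$-cores obtained in this way.

Here we avoid subconvexity and obtain the threshold $10^{12}$. The fields attached to $6$-cores all split at $3$, so Linnik's ergodic method \cite{Li,EMV} applies. We make that method explicit, with no loss of the form $n^\epsilon$.

\section{Preliminaries}

A partition is a \emph{$t$-core} if $t$ divides none of its hook lengths, and is \emph{self-conjugate} if its Young diagram equals its transpose. Write $sc_t(n)$ for the number of partitions of $n$ with both properties. Let $r_Q(N)$ be the number of integral representations of $N$ by
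\[Q:=3X^2+32Y^2+32YZ+32Z^2.\]
Alpoge's formula, in the corrected form given in \cite{HJ}, is
\begin{equation}\label{eq:alpoge}
sc_6(n)=\tfrac1{12}\,r_Q(24n+35).
\end{equation}

Let $N\equiv11\pmod{24}$ be squarefree. Write $\chi$ for the quadratic character of $\Q(\sqrt{-N})$ and $h=h(-N)$ for its class number. In this field $2$ is inert and $3$ splits. Let $r(a)$ be the number of ideals of norm $a$. For $(b,6)=1$, let $\nu(b)$ be the number of ideals of norm $b$ that are divisible by no rational integer greater than $1$. Thus $\nu$ is multiplicative, and for $e\geq1$ we have $\nu(p^e)=2$ if $p$ splits, $\nu(p^e)=1$ if $p\mid N$ and $e=1$, and $\nu(p^e)=0$ otherwise. Sums involving $\nu(b)$ always run over $(b,6)=1$.

We use the following result from a recent preprint.

\begin{thm}[OpenAI \cite{OA}]\label{thm:qrh}
No Dirichlet $L$-function vanishes in the half-plane $\operatorname{Re}s>7/8$.
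\end{thm}

Since $L(1,\chi)>0$, it follows that
\begin{equation}\label{eq:sign}
L(7/8,\chi)\geq0.
\end{equation}
This inequality is all that we take from \cite{OA}.

\section{Main results}

Logarithms are natural unless a base is shown, $\tau$ is the divisor function, and $x_+:=\max(x,0)$. We write $\ord_p$ for the $p$-adic valuation.

We begin with positivity. The following two theorems are explicit versions of the two ineffective results of \cite{Al}.

\begin{thm}[Cf.\ Conjecture 3.5 of Hanusa--Nath \cite{HN}]\label{thm:main}
For every $n\geq10^{12}$,
\[sc_6(n)>\frac{n^{7/16}}{40\log n}.\]
In particular, $Q$ represents $24n+35$ for every $n\geq10^{12}$.
\end{thm}

\begin{thm}[Cf.\ Conjecture 3.6 of Hanusa--Nath \cite{HN}]\label{thm:four}
For every $n\geq10^{14}$ we have $sc_6(n)>sc_4(n)$.
\end{thm}

Hanson and Jameson \cite{HJ} report a computer check of Conjecture 3.5 for $n\leq916347$, and they prove it when $24n+35$ is not squarefree. Hence we have the following.

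\begin{cor}\label{cor:window}
If $sc_6(n)=0$ and $n\notin\{2,12,13,73\}$, then $916347<n<10^{12}$ and $24n+35$ is squarefree.
\end{cor}

This falls short of the conjecture, since we have not checked the remaining range. The check is elementary. By \eqref{eq:alpoge}, $sc_6(n)>0$ exactly when $n=a(a+1)/2+4k$ with $3k+1$ of the form $b^2+bc+c^2$. So it calls for a table with one bit for each $k<2.5\cdot10^{11}$, and a union of shifts of that table. No proof below depends on a machine search.

The main work is to compare $sc_6(n)$ with a class number. The next statement does not depend on Theorem \ref{thm:qrh}.

\begin{thm}\label{thm:class}
Let $n\geq10^{12}$. Suppose that $N=24n+35$ is squarefree and that \eqref{eq:sign} holds. Then $h>0.8\,n^{7/16}$, and
\[\frac{h}{32\log n}<sc_6(n)\leq\frac h2.\]
\end{thm}

The idea is as follows. The integer points of norm $N$ in $\Z^3$ carry a walk whose steps are labelled by four letters, and $sc_6(n)$ counts the steps with one particular label. If that label is rare, there are in effect about $2^\ell$ itineraries of length $\ell$ instead of $3^\ell$. Many pairs of points then share an itinerary. The number of such pairs is bounded by a divisor sum, which can be large only if many small primes split. But by \eqref{eq:sign}, small split primes force $h$ to be large, which produces still more pairs. The two bounds turn out to be incompatible.

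The walk and the count of pairs are Linnik's method, as presented by Ellenberg, Michel and Venkatesh \cite{EMV}. Divisor sums of the same shape occur in the work of Gross and Zagier \cite{GZ}. Deducing a class number bound from the sign of an $L$-value goes back to Hecke, and Lemma \ref{lem:div} belongs to a family of inequalities due to van der Corput, Landreau \cite{La}, Friedlander and Iwaniec \cite{FI}, and Munshi \cite{Mu}. What we add is the interpretation of $6$-cores as steps of the walk, and a bound for the pairs in terms of the same sum over ideals that bounds $h$ from below.

\section{Proofs}

\subsection{Proof of Theorem \ref{thm:class}.}

Throughout this subsection $N\equiv11\pmod{24}$ is squarefree and $y:=\sqrt N/2$. The size of $N$ plays no role before \S\ref{sec:sum}.

\subsubsection{A walk on the sphere.}

Let
\[\Sph:=\{v\in\Z^3:\ |v|^2=N,\ v\equiv(1,1,1)\bmod4\}.\]
By Gauss's theorem there are $24h$ integer vectors of norm $N$. Their coordinates are odd, so $|\Sph|=3h$. Put
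\[d_0:=(1,1,1),\quad d_1:=(1,-1,-1),\quad d_2:=(-1,1,-1),\quad d_3:=(-1,-1,1).\]
A \emph{flag} is a pair $(v,a)$ with $v\in\Sph$, $a\in\{0,1,2,3\}$ and $3\mid v\cdot d_a$. We call $a$ its \emph{letter}. Exactly one coordinate of $v$ is divisible by $3$, so each $v$ lies in exactly two flags. Thus there are $6h$ flags.

\begin{lem}\label{lem:zero}
The number of flags with letter $0$ is $r_Q(N)/2$. In particular $r_Q(N)\leq6h$.
\end{lem}

\begin{proof}
If $(v,0)$ is a flag, then $x:=v\cdot d_0/3\equiv1\pmod4$. Hence $v=xd_0+4(b,c,-b-c)$ with $b,c\in\Z$, and $N=Q(x,b,c)$. Conversely, every representation with $x\equiv1\pmod4$ gives such a flag. In any representation $x$ is odd, so these are half of all representations.
\end{proof}

With \eqref{eq:alpoge}, this proves the upper bound in Theorem \ref{thm:class}.

Let $R_av:=\frac23(v\cdot d_a)d_a-v$ be the half-turn about $d_a$. If $(v,a)$ is a flag then $v\cdot d_a/3$ is odd, so $R_av\in\Sph$, and $(R_av,a)$ is again a flag. The \emph{successor} of $(v,a)$ is the other flag $(R_av,a')$ at $R_av$. Taking successors permutes the flags. The \emph{word} of length $\ell$ of a flag is the sequence $a_1\cdots a_\ell$ of letters of the flag and of its first $\ell-1$ successors. Adjacent letters in a word are distinct.

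Fix $\ell\geq1$, and put
\[B:=2^{\ell-1},\qquad X:=\frac{N}{8\cdot3^\ell}.\]
For an integer $1\leq k<X$, let $m:=N-8\cdot3^\ell k$ and
\[M(k):=\prod_{\substack{p\geq5\\ \chi(p)=1}}p^{\ord_p(km)}\prod_{p\mid(k,N)}p.\]
Finally, let
\[S:=\sum_{\substack{1\leq k<X\\ r(k)>0}}(\ord_3k+1)\,\tau(M(k)).\]

\begin{prop}\label{prop:linnik}
Let $N=24n+35$. If $B\leq h'\leq h-\ell\,sc_6(n)$, then $h'^2/B-h'\leq S$.
\end{prop}

\begin{proof}
View $\Z^3$ as the trace-zero part of the Hurwitz order $\OO$ in the rational Hamilton quaternions $\HH$. Then $R_av=d_a^{-1}vd_a$. Identify $\OO_3:=\OO\otimes\Z_3$ with $M_2(\Z_3)$, so that the norm is the determinant. We use the standard description of local maximal orders as vertices of a tree \cite{Vo}.

\emph{Lower bound.} Modulo $3$ the $d_a$ are nonzero nilpotent matrices, no two of them proportional, so their kernels are distinct. Hence, for a word $a_1\cdots a_\ell$, the product $g:=d_{a_1}\cdots d_{a_\ell}$ is nonzero modulo $3$ and has the same image modulo $3$ as $d_{a_1}$. It follows that $\Z_3^2/g\Z_3^2$ is cyclic of order $3^\ell$. It also follows that the order $g\OO_3g^{-1}$ has distance $\ell$ from $\OO_3$ and determines $a_1$.

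If $(v,a_1)$ has this word, then $g^{-1}vg\in\OO$. So $v$ acts on $\Z_3^2/g\Z_3^2$, by one of the two square roots of $-N$ modulo $3^\ell$. Say that two distinct flags \emph{collide} if they have the same word and the same square root.

By Lemma \ref{lem:zero} and \eqref{eq:alpoge}, exactly $6\,sc_6(n)$ flags have the letter $0$ in any given position of their word. So at least $6h'$ flags have a word avoiding $0$. There are $3B$ such words, each with two square roots. By Cauchy--Schwarz, there are at least $6(h'^2/B-h')$ ordered pairs of colliding flags.

\emph{The invariant of a collision.} Let $(v,a)$ and $(v',a)$ collide, and put $u:=(v+v')/2$ and $w:=(v-v')/4$. These are nonzero orthogonal integer vectors. The matrix $v-v'$ maps $\Z_3^2$ into $g\Z_3^2$, so $3^\ell$ divides $|w|^2$. Also $v\cdot w=2|w|^2$, while $v\cdot w\equiv|w|^2\pmod2$, so $|w|^2$ is even. Hence, for some $1\leq k<X$,
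\[|w|^2=2\cdot3^\ell k,\qquad|u|^2=m,\qquad v\cdot v'=N-16\cdot3^\ell k.\]
Since $u$ and $w$ anticommute, $\HH$ is the quaternion algebra $(-m,-2\cdot3^\ell k)$. Suppose that $p=2$, or that $p$ is an inert prime dividing $k$. Then $\Q_p(\sqrt{-m})$ is the unramified quadratic extension, so $\HH$ ramifies at $p$ exactly when $\ord_p(2k)$ is odd. The only finite prime at which $\HH$ ramifies is $2$. So every inert prime divides $k$ to an even power, which means that $r(k)>0$.

\emph{Upper bound.} It remains to show that at most $6(\ord_3k+1)\tau(M(k))$ ordered collisions have a given $k$. Fix one of them, with vectors $v_0,v_0'$. For any other, a unique rational rotation takes $(v,v')$ to $(v_0,v_0')$. This rotation is conjugation by some $q\in\HH^\times$. Attach to the collision the pair
\[\big(q\OO q^{-1},\ qg\OO_3g^{-1}q^{-1}\big).\]
Both entries are maximal orders containing $v_0$ and $v_0'$, and at $3$ they have distance $\ell$.

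Two collisions with the same pair differ by a rotation preserving $\Z^3$. As the vectors are congruent to $(1,1,1)$ modulo $4$, this rotation permutes the coordinates cyclically. Given $(v,v')$, the second entry determines the letter. So each pair arises from at most three collisions.

We now count the local maximal orders containing $v_0$ and $v_0'$. At $p=2$ there is only one maximal order. At an odd inert prime, only one contains $v_0$.

If $p\mid N$, exactly two contain $v_0$. Suppose that $v_0'$ lies in both. Then, in a suitable basis modulo $p$, the matrix $v_0'$ is upper triangular and $v_0$ is strictly upper triangular. So $p$ divides $v_0\cdot v_0'$, and hence $p\mid k$.

If $p$ splits, choose a basis in which
\[v_0=\begin{pmatrix}\lambda&0\\0&-\lambda\end{pmatrix},\qquad v_0'=\begin{pmatrix}\alpha&\beta\\ \beta'&-\alpha\end{pmatrix}.\]
From $\lambda^2=\alpha^2+\beta\beta'=-N$ and $\lambda\alpha=-v_0\cdot v_0'$ we get $\beta\beta'=-32\cdot3^\ell km/N$. The maximal orders containing $v_0$ are
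\[\begin{pmatrix}\Z_p&p^{-j}\Z_p\\p^j\Z_p&\Z_p\end{pmatrix},\qquad j\in\Z.\]
They form a line in the tree, and those containing $v_0'$ form a segment with $\ord_p(\beta\beta')+1$ vertices.

So the primes $p\neq3$ together give at most $\tau(M(k))$ choices. At $3$ the segment has $\ell+\ord_3k+1$ vertices, and hence $2(\ord_3k+1)$ ordered pairs of vertices at distance $\ell$. This proves the required bound.
\end{proof}

\subsubsection{The class number.}

For $Y>0$ put
\[U(Y):=0.384\,Y^{7/8}\big(1-(4/Y)^{1/3}\big)_+.\]

\begin{prop}\label{prop:h}
If \eqref{eq:sign} holds, then $h\geq\sum_b\nu(b)\,U(y/b)$.
\end{prop}

\begin{proof}
Hecke's integral representation of the Dedekind zeta function reads
\[\Big(\frac y\pi\Big)^s\Gamma(s)\zeta(s)L(s,\chi)=\frac{h}{2s(s-1)}+\sum_{a\geq1}r(a)\int_1^\infty e^{-\pi ax/y}(x^{s-1}+x^{-s})\,dx.\]
At $s=7/8$ the left side is at most $0$, since $\zeta(7/8)<0$. Every ideal is uniquely the product of a positive integer, a power of one of the two primes above $3$, and an ideal counted by $\nu$. Hence, with $\omega(x):=\sum_{j\geq1}e^{-\pi j^2x}$,
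\[h\geq\sum_b\nu(b)\sum_{i\in\Z}W\Big(\frac{y}{3^{|i|}b}\Big),\qquad W(Y):=\frac7{32}\int_1^\infty\omega(x/Y)(x^{-1/8}+x^{-7/8})\,dx.\]

Let $\Lambda(s):=\pi^{-s/2}\Gamma(s/2)\zeta(s)$. The transformation law of $\omega$ gives
\[\int_1^\infty\omega(x/Y)x^{\sigma-1}dx=\Lambda(2\sigma)Y^\sigma-\frac{\sqrt Y}{2\sigma-1}+\frac1{2\sigma}-\sqrt Y\int_1^\infty\omega(Yx)x^{-\sigma-1/2}dx,\]
first for $\sigma>1/2$ and then by analytic continuation. Add the cases $\sigma=7/8$ and $\sigma=1/8$. We have $\Lambda(7/4)=0.7853\ldots$ and $\Lambda(1/4)=-5.310\ldots$. For $Y\geq2$ the last integrals contribute less than $0.001$ to $W(Y)$ in absolute value. So
\[W(Y)\geq0.1717\,Y^{7/8}-1.162\,Y^{1/8}+0.999\qquad(Y\geq2).\]
The arithmetic-geometric mean inequality gives $0.1717\sqrt2\,Y^{3/8}+0.999\geq1.17\,Y^{1/8}$. As $W>0$, we conclude that
\[W(Y)\geq0.1717\,Y^{7/8}\big(1-\sqrt{2/Y}\big)\qquad\text{for all }Y>0.\]

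Summing this over $|i|\leq1$, and then over all $i$, yields
\[\sum_{i\in\Z}W(3^{-|i|}Y)\geq0.384\,Y^{7/8}\max\big(0.789-1.471\,Y^{-1/2},\ 1-3.12\,Y^{-1/2}\big).\]
Now $1-(4/Y)^{1/3}$ is a convex function of $Y^{-1/2}$, with values $0$, $0.6$, $1$ at $Y=4$, $62.5$, $\infty$. Comparing at these points, it lies below the first entry of the maximum on $[4,62.5]$ and below the second on $[62.5,\infty)$. So the sum over $i$ is at least $U(Y)$.
\end{proof}

We record three properties of $U$:
\begin{align}
U(xY)&\geq x^{7/8}U(Y)&&(x\geq1),\label{eq:U1}\\
U(Y/cd)\,U(Y)&\leq U(Y/c)\,U(Y/d)&&(c,d\geq1),\label{eq:U2}\\
U(4e^u)&\geq0.43\,u\,e^{17u/24}&&(u\geq0).\label{eq:U3}
\end{align}
The first is clear. The second follows from the identity
\[(1-\rho\alpha)(1-\rho\beta)-(1-\rho\alpha\beta)(1-\rho)=\rho(\alpha-1)(\beta-1),\]
and the third from $1-e^{-u/3}\geq\frac u3e^{-u/6}$.

\subsubsection{A divisor inequality.}

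\begin{lem}\label{lem:div}
Let $Z>1$ and $\varphi(b):=(1-\log b/\log Z)_+$. For every positive integer $M\leq Z^3$,
\[\tau(M)\leq\frac{64}7\sum_{b\mid M}\tau(b)\varphi(b).\]
\end{lem}

\begin{proof}
We may assume $M>1$. For $k\geq1$ let $t_k:=\sum_j2^j\binom kj(1-3j/k)_+$. We first show that $t_k\geq\frac7{64}2^k$. This holds for $k\leq10$, where the values are
\[1,\ 1,\ 1,\ 3,\ 5,\ 7,\ 21,\ 39,\ 61,\ 183.\]
For $k\geq8$ and $j<k/3$, the ratio of the term $j+1$ of $t_{k+3}$ to the term $j$ of $t_k$ is
\[\frac{4k(k+1)(k+2)}{(2j+2)(k-j+1)(k-j+2)}\geq\frac{108\,k(k+1)(k+2)}{(2k+5)^3}\geq8.\]
Thus $t_{k+3}\geq8t_k$ for $k\geq8$, and the claim follows.

Next let $q_1,\ldots,q_k\geq1$ have product at most $Z^3$, and write $q_I:=\prod_{i\in I}q_i$. The mean of $\log q_I$ over $|I|=j$ is at most $(3j/k)\log Z$. Since $\varphi$ is a convex decreasing function of $\log b$,
\begin{equation}\label{eq:jensen}
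\sum_{I\subseteq\{1,\ldots,k\}}2^{|I|}\varphi(q_I)\geq t_k\geq\tfrac7{64}2^k.
\end{equation}

Finally, take a set with $\ord_pM$ elements labelled $p$ for each prime $p$. Let $\mathcal G$ be its group of label-preserving permutations. For $\sigma\in\mathcal G$ with $k$ cycles, let $q_1,\ldots,q_k$ be the products of the labels in the cycles.

The $2$-colourings of the set form $\tau(M)$ orbits, and $\sigma$ fixes $2^k$ of these colourings. The orbits of $3$-colourings correspond to the factorizations $M=cdf$. Give such a colouring the weight $\varphi(cd)$. The orbits then have total weight $\sum_{b\mid M}\tau(b)\varphi(b)$, and the colourings fixed by $\sigma$ have total weight equal to the left side of \eqref{eq:jensen}. Average \eqref{eq:jensen} over $\sigma$ and apply Burnside's lemma to both sides.
\end{proof}

\subsubsection{Bounding the sum $S$.}\label{sec:sum}

From now on $N=24n+35$ with $n\geq10^{12}$, so that $\log y>14.711$, and \eqref{eq:sign} holds. Put
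\[H:=U(y),\qquad E:=\frac1H\sum_b\nu(b)U(y/b)\geq1.\]
Then $0.379\,y^{7/8}\leq H\leq0.384\,y^{7/8}$, and $h\geq HE$ by Proposition \ref{prop:h}. In particular $h>0.8\,n^{7/16}$.

Choose $\ell$ so that
\[T:=H/B\quad\text{satisfies}\quad3/2<T\leq3.\]
With $\theta:=\log_23$ we have $X=y^2T^\theta/(6H^\theta)$. Hence
\begin{equation}\label{eq:X}
X>11900,\qquad\frac yX\geq1.289\,y^{0.3868}\,T^{-\theta}\geq381\,T^{-\theta}.
\end{equation}

In what follows $i$ runs over the integers $i\geq0$ for which $X_i:=X/3^i$ exceeds $1$. Put
\[Z_i:=(y^2X_i)^{1/3},\qquad\varphi_i(b):=(1-\log b/\log Z_i)_+.\]
The weight $\ord_3k+1$ in $S$ counts the ways of writing $k=3^ik'$. For each of them,
\[M(k)\leq k'm=Nk'(1-k'/X_i)\leq Z_i^3.\]
So Lemma \ref{lem:div} gives
\[S\leq\frac{64}7\sum_i\ \sum_{\substack{k'<X_i\\ r(3^ik')>0}}\ \sum_{b\mid M(3^ik')}\tau(b)\varphi_i(b).\]

The terms with $b=1$ contribute at most $R:=\sum_{k\leq X}r(k)$ to the triple sum. Now let $b>1$. Only $b$ with $(b,6)=1$ and $\nu(b)>0$ occur, and the condition $b\mid k'm$ confines $k'$ to $\nu(b)$ residue classes modulo $b$. Since $2$ is inert, we also have $k'\not\equiv2\pmod4$. So each class contains at most $\mathcal N(X_i/b)$ admissible values of $k'$, where
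\[\mathcal N(x):=\begin{cases}1&x\leq1,\\ \min\big(x+1,\ \tfrac34x+\tfrac32\big)&x>1.\end{cases}\]
Therefore
\begin{equation}\label{eq:S}
S\leq\frac{64}7\Big(R+\sum_{b\geq5}\nu(b)\tau(b)G(b)\Big),\qquad G(b):=\sum_i\varphi_i(b)\,\mathcal N(X_i/b).
\end{equation}

\begin{lem}\label{lem:G}
For $b\geq5$ we have $G(b)\leq0.08\,T\,U(y/b)$.
\end{lem}

\begin{proof}
Write $Z:=Z_0$ and $z:=\log(Z/b)$. We may assume $z>0$, since otherwise $G(b)=0$. By \eqref{eq:X} we have $\log Z\geq12.9$ and $y/Z=(y/X)^{1/3}\geq4e^\delta$, where
\[\delta:=0.594-0.5284\log T>0.\]
Hence
\begin{equation}\label{eq:z}
y/b\geq4e^{z+\delta},\qquad X/b=e^z(Z/y)^2\leq e^{z-2\delta}/16.
\end{equation}
Put
\[A:=\frac{\sum_i\varphi_i(b)}{U(y/b)},\qquad A':=\frac{3\,\varphi_0(b)X}{2\,b\,U(y/b)}.\]
As $\varphi_i\leq\varphi_0$ and $\sum_iX_i\leq\frac32X$, the ratio $G(b)/U(y/b)$ is at most $A+A'$, and also at most $\frac32A+\frac34A'$. If $z\leq2.77$, then $b\geq X$ by \eqref{eq:z}, and the ratio equals $A$.

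Let $\kappa:=\frac13\log3$, so that $\varphi_i(b)=(z-\kappa i)_+/\log Z_i$. When this is nonzero, $Z_i$ exceeds both $b$ and $y^{2/3}$. In that case
\[\log Z_i\geq\max(12.9-z,\ 9.8)\geq12.9\,e^{-z/11}.\]
With \eqref{eq:U3} and \eqref{eq:z}, this gives
\begin{equation}\label{eq:AA}
A\leq\frac{\sum_{j\geq0}(z-\kappa j)_+}{12.9\cdot0.43\,(z+\delta)}\,e^{-0.617z-17\delta/24},\qquad A'\leq0.017\,e^{(7z-65\delta)/24}.
\end{equation}

For $z\geq7.4$ we bound $A'$ differently. The function $x^{1/8}(1-(4x/y)^{1/3})$ increases for $5\leq x\leq Ze^{-7.4}$, and exceeds $1.198$ at $x=5$. Also $\varphi_0(b)\leq1-\log5/\log y$. So \eqref{eq:X} gives
\begin{equation}\label{eq:A3}
\frac34A'\leq\frac{1.125\,T^\theta}{1.289\cdot0.384\cdot1.198}\Big(1-\frac{\log5}{\log y}\Big)y^{-0.2618}\leq0.036\,T^\theta,
\end{equation}
because the middle expression decreases in $y$ for $\log y\geq14.711$.

Fix $z$. After division by $T$, each of the three bounds in \eqref{eq:AA} and \eqref{eq:A3} is a convex function of $\log T$. It therefore suffices to check that the relevant sums of these bounds are at most $0.08\,T$ at $T=3/2$ and at $T=3$. At these points $\delta\geq0.379$ and $\delta\geq0$, respectively.

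Summing the arithmetic progression, or comparing with an integral, gives
\[\sum_{j\geq0}(z-\kappa j)_+\leq\frac1{2\kappa}\min\big((z+\kappa/2)^2,\ z(z+2\kappa)\big).\]
Moreover $(z+\kappa/2)^2\leq(z+0.379)(z+0.089)$. So the bounds \eqref{eq:AA} are at most
\begin{align*}
&0.189\,(z+0.089)\,e^{-0.617z}\quad\text{and}\quad0.0061\,e^{7z/24}&&\text{at }T=3/2,\\
&0.247\,(z+0.733)\,e^{-0.617z}\quad\text{and}\quad0.017\,e^{7z/24}&&\text{at }T=3.
\end{align*}
In each line the second function increases, while the first has a single maximum, at a point $z<2$. The first row of the table below records that maximum. The other rows use the values at the ends of the range, together with \eqref{eq:A3} in the last row.
\[
\begin{array}{c|c|c|c}
\text{range}&\text{quantity}&T=3/2&T=3\\ \hline
0<z\leq2.77&A&0.1191&0.2315\\
2.77\leq z\leq4.3&A+A'&0.0979+0.0214&0.1567+0.0596\\
4.3\leq z\leq7.4&A+A'&0.0585+0.0529&0.0876+0.1472\\
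z\geq7.4&\frac32A+\frac34A'&0.0221+0.0685&0.0314+0.2054
\end{array}
\]
The entries of the last two columns are below $0.12$ and $0.24$, respectively.
\end{proof}

Since $\nu(cd)\leq\nu(c)\nu(d)$, property \eqref{eq:U2} gives
\begin{equation}\label{eq:square}
\sum_{b\geq5}\nu(b)\tau(b)U(y/b)=\sum_{(c,d)\neq(1,1)}\nu(cd)\,U(y/cd)\leq H(E^2-1).
\end{equation}

It remains to bound $R$. Factoring ideals as in Proposition \ref{prop:h}, we have $R=\sum_b\nu(b)R_0(X/b)$, where
\[R_0(x):=\#\{(i,j)\in\Z\times\Z_{>0}:\ 3^{|i|}j^2\leq x\}\leq(2+\sqrt3)\sqrt x.\]
We claim that $R_0(x)\leq1.2\,x^{7/8}$. For $x\geq21$ this follows from the bound just given. Below $21$ the function $R_0$ jumps only at $1,3,4,9,12,16$, where its values are $1,3,4,7,9,10$, and the claim holds at each of these points. So \eqref{eq:U1} gives
\[R\leq3.74\sqrt X+\frac{1.2\,H(E-1)}{U(y/X)}.\]
By \eqref{eq:X} we have $y/X>66.7$, and hence
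\[U(y/X)\geq0.384\cdot0.608\cdot(381\,T^{-\theta})^{7/8}\geq42.3\,T^{-1.387}.\]
The same inequalities give $\frac{64}7\cdot3.74\sqrt X\leq0.019\,TH$. Combining these estimates with \eqref{eq:S}, Lemma \ref{lem:G} and \eqref{eq:square}, we arrive at
\begin{equation}\label{eq:final}
\frac S{TH}\leq0.7315\,(E^2-1)+0.26\,T^{0.387}(E-1)+0.019.
\end{equation}

\subsubsection{Conclusion.}

Suppose that $sc_6(n)\leq h/(50\ell)$. Then Proposition \ref{prop:linnik} applies with $h'=0.98\,HE$, and gives
\[\frac S{TH}\geq0.9604\,E^2-\frac{0.98\,E}T.\]
Compare this with \eqref{eq:final}, writing $E=1+x$ with $x\geq0$. We obtain
\[0.2289\,x^2+\Big(0.4578-\frac{0.98}T-0.26\,T^{0.387}\Big)x+0.9414-\frac{0.98}T\leq0.\]
The left side increases with $T$ on $[3/2,3]$. Taking $T=3/2$, we find
\[0.228\,x^2-0.5\,x+0.288\leq0.\]
This quadratic has negative discriminant, a contradiction.

Hence $sc_6(n)>h/(50\ell)$. Finally $2^\ell<\frac43H\leq1.13\,n^{7/16}$, so $\ell\leq0.64\log n$. This proves Theorem \ref{thm:class}.

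\subsection{Proof of Theorem \ref{thm:main}.}

By Theorem \ref{thm:qrh}, inequality \eqref{eq:sign} always holds. So Theorem \ref{thm:class} gives the result when $24n+35$ is squarefree.

Otherwise write $24n+35=Nf^2$ with $N$ squarefree and $f>1$. Then $N\equiv11\pmod{24}$ and $(f,6)=1$. We use the following facts from \cite{HJ}. The theta series of $Q$ is the sum of its genus theta series and a cusp form $\sum a_C(k)q^k$. The coefficient of $q^N$ in the genus theta series is $3h$. For $p\geq5$ the cusp form is an eigenform of the Hecke operator $T(p^2)$, with eigenvalue $\lambda(p)$, where
\[\sum\lambda(k)q^k=q-q^3-2q^5+\cdots\]
is the newform of weight $2$ and level $24$.

The genus theta series is likewise an eigenform, with eigenvalue $p+1$. The Hecke recursion therefore gives
\[r_Q(Nf^2)=3h\prod_{p^e\|f}\big(\sigma(p^e)-\chi(p)\sigma(p^{e-1})\big)+a_C(N)\prod_{p^e\|f}\big(\lambda(p^e)-\chi(p)\lambda(p^{e-1})\big),\]
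where $\sigma$ is the sum of divisors.

The first product is at least $f$. By Hasse's bound, a factor of the second product has absolute value at most $(e+1)p^{e/2}+ep^{(e-1)/2}$. This is at most $0.9\,p^e$ unless $p^e=5$, and in that case the factor has absolute value at most $3$. Also $|a_C(N)|\leq3h$, because $0\leq r_Q(N)\leq6h$ by Lemma \ref{lem:zero}. Thus
\[sc_6(n)=\tfrac1{12}\,r_Q(Nf^2)\geq hf/40.\]

With $y=\sqrt N/2$ we have $h\geq y^{7/8}/21$. This follows from $h\geq1$ if $y\leq32$, and from Proposition \ref{prop:h} if $y>32$. Since $(fy)^2>6n$,
\[sc_6(n)\geq\frac{(fy)^{7/8}}{840}>\frac{n^{7/16}}{400}>\frac{n^{7/16}}{40\log n}.\]

\subsection{Proof of Theorem \ref{thm:four}.}

By \cite{Al}, $sc_4(n)$ is half the number of representations of $8n+5$ as an ordered sum of two squares of nonnegative integers. Hence
\[sc_4(n)\leq\frac12\prod_{p\equiv1\bmod4}\big(\ord_p(8n+5)+1\big)\leq\frac12(8n+5)^{1/6}\prod_{p\equiv1\bmod4}\max_{e\geq0}\frac{e+1}{p^{e/6}}.\]
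The maximum is attained at $e=3$ for $p=5$, at $e=1$ for $13\leq p\leq61$, and at $e=0$ for larger $p$. The last product is therefore less than $4.1$, and $sc_4(n)<3n^{1/6}$ for $n\geq10^{14}$. In the same range $n^{13/48}>120\log n$, so the result follows from Theorem \ref{thm:main}.

\end{document}
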